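# Exact Algorithms for Stable Instances of Minimum Bisection

Claude

*Autonomous unpublished manuscript*

**Abstract**

An instance of a partitioning problem is γ-stable, in the sense of Bilu and Linial, if its optimal solution survives every rescaling of the edge weights by factors between 1 and γ. We show that, for every fixed ε > 0, Minimum Bisection can be solved exactly in deterministic polynomial time on instances that are $O(\log^{1+\varepsilon} n)$-stable. In quasi-polynomial time, $O(\log n)$-stability suffices. We assume neither randomness nor expansion, and we do not relax the balance constraint. The algorithm is robust: it returns an optimal bisection, or correctly reports that the instance is not stable.

The same results hold for Small Set Expansion, Balanced Cut, Max Bisection, and every signed cut problem with a linear size constraint. As an application, we recover a planted bisection exactly when only one of its sides expands.

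In contrast, stable instances of partitioning into three equal parts encode the planted dense subgraph problem, even when γ is polynomially large.

## 1 Introduction

### 1.1 Overview

Minimum Bisection asks for a partition of a weighted graph into two equal parts that cuts as little weight as possible. In the worst case, the problem has an $O(\log n)$ approximation [15]. Recent preprints [14, 6] show that every constant factor is NP-hard. It is therefore natural to ask which properties of practical instances make the problem easier.

Makarychev, Makarychev and Vijayaraghavan [12] proposed one answer: the edges between clusters are random, while the edges inside clusters are arbitrary. They find a roughly balanced cut whose cost is within a constant factor of the expected planted cost. If both clusters are expanders, they also recover most of the planted partition.

They discuss a second answer, due to Bilu and Linial [4]. Edge weights are usually rough estimates of similarity, so a meaningful partition should not depend on their exact values. This assumption involves no distribution, and it lets us ask for the optimal solution itself. In this paper, we solve Minimum Bisection under this assumption.

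**Definition 1.1.** (STABLE INSTANCES OF MINIMUM BISECTION) *An instance with edge weights $w$ is γ-stable if there is a set of edges $F$ such that, for all weights $w'$ with $w\le w'\le\gamma w$, every minimum bisection for $w'$ cuts exactly the edges of $F$.*

Stable instances of Max Cut and Multiway Cut are solved by proving that a standard relaxation is integral [13]. A small example shows why this fails for Minimum Bisection. Take five disjoint paths with 3, 3, 2, 2 and 2 vertices, and give their edges weight greater than γ. Join a path with 3 vertices to a path with 2 vertices by an edge of weight 1. Only one bisection cuts no heavy edge, and it cuts the light edge. So the instance is γ-stable.

Now group the connected components into sets of sizes 5, 3 and 4. Assign to these sets the unit vectors $(-3/5,-4/5)$, $(1,0)$ and $(0,1)$. The twelve vectors sum to zero, they satisfy the $\ell_2^2$ triangle inequalities, and every edge has length zero. Thus the usual semidefinite relaxation has value 0, however large γ is. The example also shows that both sides of a stable bisection may be disconnected.

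**Our results.** Formal statements appear in Sections 3, 6 and 7.

**Informal Theorem.** *For every $\varepsilon>0$, there is a deterministic polynomial-time algorithm that finds a minimum bisection in every γ-stable instance with*
$$\gamma\ge C_\varepsilon\log^{1+\varepsilon}n .$$
*On any other instance, it finds a minimum bisection or reports that the instance is not γ-stable. In time $n^{O(\log n)}$, the same holds for $\gamma\ge C\log n$.*

On an arbitrary graph with polynomially bounded integer weights, a variant of the algorithm returns a bisection that is exactly optimal for a γ-perturbation of the weights. Such a bisection is a γ-approximation. Hence this guarantee with $\gamma=o(\log n)$ would improve the ratio of [15].

Our second result is a consequence for planted instances.

**Informal Theorem.** *Suppose that every vertex is incident to at most $\Delta$ edges of a bisection $(S,V\setminus S)$, and that $G[S]$ has edge expansion greater than $C_\varepsilon\Delta\log^{1+\varepsilon}n$. Then the bisection can be recovered exactly in polynomial time. The cut edges and the graph $G[V\setminus S]$ are otherwise arbitrary.*

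The number of parts matters. Partitioning into three equal parts also has an $O(\log n)$ approximation, by the method of [15]. Yet stability does not appear to help there.

**Informal Theorem.** *There is a constant $c>0$ with the following property. A polynomial-time algorithm for $n^{c}$-stable instances of Minimum Trisection would recover planted dense subgraphs in a range where this is conjectured to be hard.*

We do not determine the smallest γ for which Minimum Bisection is tractable. In particular, we leave open whether a constant γ suffices. We also leave open whether the factor $\log^\varepsilon n$ can be removed in polynomial time.

### 1.2 Prior Research

Bilu and Linial [4] introduced stability and solved Max Cut for polynomially large γ. Bilu, Daniely, Linial and Saks [3] reached $\gamma=O(\sqrt n)$. Makarychev, Makarychev and Vijayaraghavan [13] gave robust algorithms for $O(\sqrt{\log n}\log\log n)$-stable Max Cut and for 4-stable Multiway Cut. Angelidakis, Makarychev and Makarychev [1] improved the latter bound to $2-2/k$ for $k$ terminals. Makarychev and Makarychev [11] introduced certified algorithms, which return an optimum of a perturbed instance.

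These cut algorithms do not allow size constraints. We know of no earlier algorithm for polylogarithmically stable instances of Minimum Bisection on general graphs.

**Other Related Research.** Feige and Kilian [9] recover a planted bisection exactly when a random planted graph is modified by a monotone adversary. The semi-random model of [12] allows arbitrary graphs inside the clusters. A semi-random instance need not be stable, and a stable instance need not be semi-random, so the main theorem of [12] and ours do not imply each other.

**Comparison of Techniques.** Our algorithm combines tools from three lines of work.

- The connection between stability and Sparsest Cut, and the idea of repeatedly improving a solution, come from [13].
- The reduction from graphs to trees is due to Räcke [15].
- The rounding comes from work on Sparsest Cut in graphs of bounded treewidth. Chlamtáč, Krauthgamer and Raghavendra [8] sample a solution from the root downward. Gupta, Talwar and Witmer [10] condition on the entire path to the root. Chalermsook, Kaul, Mnich, Spoerhase, Uniyal and Vaz [7] add selected ancestors to the bags to create shortcuts, and bound the loss by the number of remaining steps.

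Section 5 is a version of the method of [7], for which we give a short self-contained analysis. We apply it to the states of a dynamic program that counts vertices. This enforces the size constraint exactly, while a linear program keeps track of the edges that stop being cut.

### 1.3 Our Techniques

Suppose that we have a bisection and move a set $D$ of vertices to their opposite sides. Some uncut edges become cut; call their weight $\mathrm{cap}(D)$. Some cut edges become uncut; call their weight $\mathrm{dem}(D)$. In a γ-stable instance, the move to the optimum has $\mathrm{dem}(D)>\gamma\,\mathrm{cap}(D)$. We must find a move with $\mathrm{dem}(D)>\mathrm{cap}(D)$ that preserves exact balance.

An approximation algorithm for Minimum Bisection need not find such a move. The current solution and the optimum may share almost all of their cut edges, so the approximation error can far exceed the possible gain. A Sparsest Cut algorithm measures the right quantity, but ignores balance.

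**Constrained Improvement.** We replace the graph of *currently uncut* edges by a distribution of trees, and leave the demands unchanged. On a tree, a dynamic program describes all balanced moves and their capacities. It cannot evaluate $\mathrm{dem}(D)$, because demands join arbitrary vertices. We therefore write a linear program over the joint distributions of a few states of the dynamic program.

**Rounding with Bounded Memory.** We sample the states from the root downward. Every sample is a valid run of the dynamic program, so it is exactly balanced. Its expected tree capacity equals that of the fractional solution. If each node remembers $k+1$ suitably chosen ancestors, the probability of separating a demand drops by a factor of only $O(k\log^{1/k}n)$.

**Organization.** Section 2 gives definitions and quotes two known theorems. Section 3 states the Constrained Improvement theorem and derives our algorithms from it. Section 4 reduces that theorem to a structural theorem, which we prove in Section 5. Section 6 treats planted bisections, and Section 7 treats three parts.

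## 2 Preliminaries

Throughout, $n=|V|\ge2$. Edge weights are positive integers written in binary, and $W$ is their sum.

### 2.1 Partitioning Problems

**Definition 2.1.** (CONSTRAINED SIGNED CUT) *An instance consists of a graph $G=(V,E)$ with weights $w_e$ and signs $\sigma_e\in\{0,1\}$, integer vertex sizes $a_v$, and an explicit set $K$ of integers. A labeling $x\in\{0,1\}^V$ is feasible if $\sum_v a_vx_v\in K$. Its violated edges are*
$$\mathrm{viol}(x)=\{e=(u,v)\in E:\ x_u\oplus x_v\ne\sigma_e\}.$$
*The goal is to find a feasible $x$ that minimizes $\mathrm{cost}(x)=w(\mathrm{viol}(x))$.*

We write $A=1+\sum_v|a_v|$ and assume that a feasible labeling exists. The subset-sum dynamic program finds one in time polynomial in $n$ and $A$.

Let all sizes be 1 and all signs be 0. Then:

- $K=\{n/2\}$ gives Minimum Bisection;
- $K=\{\rho n\}$ gives Small Set Expansion, as defined in [12];
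- an interval $K$ gives Balanced Cut with a prescribed tolerance.

If all signs are 1 instead, $K=\{n/2\}$ gives Max Bisection.

### 2.2 Stability

**Definition 2.2.** *Let $\gamma\ge1$. An instance is γ-stable if it has a feasible labeling $x^*$ such that every feasible $y$ with $\mathrm{viol}(y)\neq\mathrm{viol}(x^*)$ satisfies*
$$w\big(\mathrm{viol}(y)\setminus\mathrm{viol}(x^*)\big)>\gamma\cdot w\big(\mathrm{viol}(x^*)\setminus\mathrm{viol}(y)\big).\tag{1}$$

This agrees with Definition 1.1, because the perturbation least favorable to $x^*$ multiplies exactly the weights in $\mathrm{viol}(x^*)$ by γ. In a stable instance, a feasible $y$ is optimal if and only if $\mathrm{viol}(y)=\mathrm{viol}(x^*)$.

**Definition 2.3.** *A feasible labeling $x$ is γ-certified if every feasible $y$ satisfies*
$$w\big(\mathrm{viol}(x)\setminus\mathrm{viol}(y)\big)\le\gamma\cdot w\big(\mathrm{viol}(y)\setminus\mathrm{viol}(x)\big).$$

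Equivalently, $x$ is optimal after the weights of the edges that it satisfies are multiplied by γ. Adding the weight of the common violated edges to both sides shows that $\mathrm{cost}(x)\le\gamma\,\mathrm{cost}(y)$.

### 2.3 Capacities, Demands and Trees

Suppose that pairs of vertices have nonnegative rational capacities $c_{uv}$ and demands $d_{uv}$. For $D\subseteq V$, let $\mathrm{cap}(D)$ and $\mathrm{dem}(D)$ be the total capacity and demand of the pairs with exactly one endpoint in $D$.

Let $T$ be a tree with edge capacities whose vertex set contains $V$. We write $\mathrm{cut}_T(D)$ for the minimum capacity of a cut of $T$ that separates $D$ from $V\setminus D$.

**Theorem 2.4.** (RÄCKE [15]) *There are an integer $\alpha=O(\log n)$ and a deterministic polynomial-time algorithm that, given the capacities $c$, outputs trees $T_1,\dots,T_r$ and a probability vector $\lambda$ such that, for every $D\subseteq V$,*
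$$\mathrm{cap}(D)\le\mathrm{cut}_{T_i}(D)\ \text{ for all } i,\qquad \sum_i\lambda_i\,\mathrm{cut}_{T_i}(D)\le\alpha\,\mathrm{cap}(D).$$

If the capacity graph is disconnected, we apply the theorem to its components and join the trees by edges of capacity zero.

**Theorem 2.5.** (BODLAENDER AND HAGERUP [5]) *Every tree on $m\ge2$ vertices has a rooted binary tree decomposition of depth $O(\log m)$ whose bags have at most six vertices. It can be computed in polynomial time.*

## 3 Constrained Improvement and Applications

The following theorem is our main technical result.

**Theorem 3.1.** (CONSTRAINED IMPROVEMENT) *We are given capacities and demands on $V$, integers $s_v$ with $\sum_v|s_v|<A$, and a set $K'$ of integers. Call $D\subseteq V$ admissible if $\sum_{v\in D}s_v\in K'$, and assume that an admissible set exists.*

*For every integer $k\ge1$, a deterministic algorithm finds an admissible set $\widehat D$ such that, for every admissible $D$,*
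$$\mathrm{dem}(\widehat D)-\mathrm{cap}(\widehat D)\ \ge\ \frac{\mathrm{dem}(D)-\gamma_0\,\mathrm{cap}(D)}{\beta}.\tag{2}$$
*Here $\beta=O(k\log^{1/k}n)$ and $\gamma_0=\alpha\beta$ are positive integers that depend only on $n$ and $k$. The running time is $(nA)^{O(k)}$ times a polynomial in the input length.*

*The same holds with $\beta=4$ if $(nA)^{O(k)}$ is replaced by $(nA)^{O(\log n)}$.*

We prove the theorem in Sections 4 and 5. In this section, a *call* is one run of its algorithm.

To apply the theorem to a feasible labeling $x$, use the satisfied edges as capacities and the violated edges as demands. Let
$$s_v=a_v(1-2x_v),\qquad K'=K-\sum_va_vx_v .$$
Let $x^D$ be the labeling obtained from $x$ by flipping the labels in $D$. Then $D$ is admissible if and only if $x^D$ is feasible. An edge changes its status exactly when it has one endpoint in $D$. Hence
$$\mathrm{dem}(D)=w\big(\mathrm{viol}(x)\setminus\mathrm{viol}(x^D)\big),\qquad \mathrm{cap}(D)=w\big(\mathrm{viol}(x^D)\setminus\mathrm{viol}(x)\big),\tag{3}$$
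and $\mathrm{cost}(x)-\mathrm{cost}(x^D)=\mathrm{dem}(D)-\mathrm{cap}(D)$. The empty set is admissible, so (2) shows that replacing $x$ by $x^{\widehat D}$ never increases the cost.

### 3.1 Stable Instances

**Theorem 3.2.** *Let $\gamma=2\gamma_0$. There is a deterministic algorithm for Constrained Signed Cut that makes $O(\beta\log(W+2))$ calls. It either returns an optimal labeling or correctly reports that the instance is not γ-stable.*

*In particular, if $A$ is polynomial in $n$, then stable instances can be solved exactly:*

- *in time $n^{O(k)}\,\mathrm{poly}(\log W)$, for $\gamma=O(k\log^{1+1/k}n)$;*
- *in time $n^{O(\log n)}\,\mathrm{poly}(\log W)$, for $\gamma=O(\log n)$.*

Taking $k=\lceil1/\varepsilon\rceil$ gives the first informal theorem.

---

**Algorithm for Stable Instances**

**Input:** an instance of Constrained Signed Cut.
**Output:** an optimal labeling, or "not γ-stable".

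1. Find a feasible labeling $x$.
2. Repeat $\lceil2\beta\ln(W+1)\rceil$ times: apply Theorem 3.1 to $x$, and replace $x$ by $x^{\widehat D}$.
3. Apply Theorem 3.1 to $x$ once more, with all capacities divided by $\gamma_0$. Let $D'$ be the result.
4. If $\mathrm{dem}(D')\le\mathrm{cap}(D')/\gamma_0$, where cap refers to the unscaled capacities, **return** $x$. Otherwise **return** "not γ-stable".

---

**Analysis.** We first show that a returned labeling is optimal, on every instance. By (2) for the scaled capacities, every admissible $D$ satisfies
$$\frac{\mathrm{dem}(D)-\mathrm{cap}(D)}{\beta}\ \le\ \mathrm{dem}(D')-\frac{\mathrm{cap}(D')}{\gamma_0}.$$
If the algorithm returns $x$, the right side is at most 0. So no feasible labeling is cheaper than $x$.

Now suppose that the instance is γ-stable, with optimum $x^*$. We show that the algorithm returns a labeling. Consider an iteration of step 2 in which $x$ is not optimal, and let $D=\{v:x_v\ne x^*_v\}$. By (1) and (3), $\mathrm{dem}(D)>2\gamma_0\,\mathrm{cap}(D)$. So the iteration lowers the cost by at least
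$$\frac{\mathrm{dem}(D)-\gamma_0\,\mathrm{cap}(D)}{\beta}\ \ge\ \frac{\mathrm{dem}(D)}{2\beta}\ \ge\ \frac{\mathrm{cost}(x)-\mathrm{cost}(x^*)}{2\beta}.$$
After $t$ iterations, the excess cost is at most $We^{-t/(2\beta)}$. It is an integer, so it is zero at the end of step 2. Thus $\mathrm{viol}(x)=\mathrm{viol}(x^*)$.

If $\mathrm{dem}(D')=0$, the test in step 4 succeeds. Otherwise $\mathrm{viol}(x^{D'})\ne\mathrm{viol}(x^*)$. Then (1) gives $\mathrm{cap}(D')>\gamma\,\mathrm{dem}(D')$, and the test succeeds again. □

### 3.2 Certified Solutions

**Theorem 3.3.** *For every instance of Constrained Signed Cut, a $\gamma_0$-certified labeling can be found with at most $W+1$ calls.*

*Proof.* Start from a feasible $x$, and replace $x$ by $x^{\widehat D}$ as long as this lowers the cost. There are at most $W$ replacements. When the process stops, the left side of (2) is zero. Hence $\mathrm{dem}(D)\le\gamma_0\,\mathrm{cap}(D)$ for every admissible $D$. By (3), $x$ is $\gamma_0$-certified. □

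### 3.3 Sparsest Cut with a Size Constraint

**Theorem 3.4.** *Suppose that capacities and demands are integers and that some admissible set has $\mathrm{dem}(D)>0$. The minimum of $\mathrm{cap}(D)/\mathrm{dem}(D)$ over such sets can be approximated within a factor $2\gamma_0$ with polynomially many calls.*

*Proof.* Let $\phi$ be the minimum. Apply Theorem 3.1 with the demands multiplied by a number $\theta>\gamma_0\phi$. The right side of (2) is positive for an optimal set. So the output satisfies $\mathrm{cap}(\widehat D)<\theta\,\mathrm{dem}(\widehat D)$.

Let $U$ be the sum of all capacities and demands. Every nonzero ratio lies in $[1/U,U]$. We try all powers of two $\theta\in[1/(2U),\,2\gamma_0U]$ and return the best set. If $\phi>0$, one of these values lies in $(\gamma_0\phi,2\gamma_0\phi]$. If $\phi=0$, a value $\theta\le1/U$ yields a set of ratio 0. □

## 4 Constrained Improvement Algorithm

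We describe dynamic programs in the following form.

**Definition 4.1.** *A tree system on $V$ consists of:*

- *a rooted tree, in which $p(b)$ denotes the parent of a node $b$;*
- *for each node $b$, a finite set of states $\Omega_b$ and a cost function $\kappa_b:\Omega_b\to\mathbb Q_{\ge0}$;*
- *for each non-root node $b$, a relation $R_b\subseteq\Omega_{p(b)}\times\Omega_b$;*
- *for each $v\in V$, a home node $h(v)$ and a function $\xi_v:\Omega_{h(v)}\to\{0,1\}$.*

*A configuration $z$ assigns a state $z_b$ to every node so that $(z_{p(b)},z_b)\in R_b$ for all non-root $b$. It has cost $\kappa(z)=\sum_b\kappa_b(z_b)$ and defines the set $D(z)=\{v:\xi_v(z_{h(v)})=1\}$.*

**Lemma 4.2.** *Let $T$ be a tree with edge capacities and $n^{O(1)}$ vertices, whose vertex set contains $V$. In time polynomial in $A$ and the input length, we can build a tree system of depth $O(\log n)$, with $O(A^3)$ states per node, such that:*

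1. *for every configuration $z$, the set $D(z)$ is admissible and $\kappa(z)\ge\mathrm{cut}_T(D(z))$;*
2. *every admissible $D$ equals $D(z)$ for a configuration $z$ with $\kappa(z)=\mathrm{cut}_T(D)$.*

*Proof.* Take the decomposition of $T$ from Theorem 2.5, with bags $X_b$. For each $v\in V$, choose a node $h(v)$ whose bag contains $v$. Assign each edge of $T$ to one node whose bag contains both of its endpoints.

A state of $b$ is a tuple $(\chi,m,m_1,m_2)$. Here $\chi:X_b\to\{0,1\}$, and $m,m_1,m_2$ are integers in $[-A,A]$ with
$$m=m_1+m_2+\sum_{v:\,h(v)=b}s_v\,\chi(v).$$
We require $m_j=0$ if $b$ has no $j$-th child, and $m\in K'$ if $b$ is the root. The cost of the state is the capacity of the edges assigned to $b$ that $\chi$ cuts. The function $\xi_v$ returns $\chi(v)$.

A state of $b$ and a state of its $j$-th child are related if two conditions hold. Their labelings agree on the common vertices of the two bags, and the child's $m$ equals the parent's $m_j$.

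The bags containing any one vertex form a connected subtree. So the labelings in a configuration combine into a single labeling of $T$. By induction from the leaves, the number $m$ at $b$ is the sum of $s_v\chi(v)$ over the vertices whose home is in the subtree of $b$. Hence configurations correspond exactly to the labelings of $T$ whose restriction to $V$ is the indicator of an admissible set. The cost of a configuration is the capacity that its labeling cuts. Both claims follow. □

In the next section, we prove the following theorem.

**Theorem 4.3.** (STRUCTURAL THEOREM) *We are given demands on $V$ and a tree system of depth $\ell\ge1$ with at most $N\ge2$ states per node. Assume that a configuration exists. Let $k\ge1$ and $q\ge2$ be integers with $q^k>\ell$, and let $\beta=8kq$. A deterministic algorithm finds a configuration $\hat z$ such that, for every configuration $z$,*
$$\mathrm{dem}(D(\hat z))-\kappa(\hat z)\ \ge\ \frac{\mathrm{dem}(D(z))}{\beta}-\kappa(z).$$
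*Its running time is $N^{O(k)}$ times a polynomial in the input length. The same holds with $\beta=4$ if $N^{O(k)}$ is replaced by $N^{O(\ell)}$.*

---

**Constrained Improvement Algorithm**

**Input:** capacities, demands, integers $s_v$, a set $K'$, and a parameter $k$.
**Output:** an admissible set $\widehat D$.

1. Compute the trees $T_1,\dots,T_r$ of Theorem 2.4 for the capacities.
2. For each $i$, build the tree system of Lemma 4.2 for $T_i$. Apply Theorem 4.3 to obtain a configuration $z_i$, and let $D_i=D(z_i)$.
3. **Return** the set $D_i$ that maximizes $\mathrm{dem}(D_i)-\mathrm{cap}(D_i)$.

---

*Proof of Theorem 3.1.* Let $\ell=O(\log n)$ bound the depths of all the systems, and let $q=\lceil(\ell+1)^{1/k}\rceil$. Then $\beta=O(k\log^{1/k}n)$. Every $D_i$ is admissible by Lemma 4.2.

Fix an admissible set $D$. We have $\mathrm{cap}(D_i)\le\mathrm{cut}_{T_i}(D_i)\le\kappa(z_i)$. Apply Theorem 4.3 with the configuration that represents $D$. This gives
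$$\mathrm{dem}(D_i)-\mathrm{cap}(D_i)\ \ge\ \frac{\mathrm{dem}(D)}{\beta}-\mathrm{cut}_{T_i}(D).$$
Average over $i$ with weights $\lambda_i$. By Theorem 2.4, the best $D_i$ has value at least $\mathrm{dem}(D)/\beta-\alpha\,\mathrm{cap}(D)$, which is (2). The bounds on the running time follow from $N=O(A^3)$. □

## 5 Structural Theorem

We now prove Theorem 4.3. We first choose which ancestors each node remembers. We count a node among its own ancestors.

**Definition 5.1.** *A memory scheme assigns to every node $b$ a set $M(b)$ of its ancestors, such that $b\in M(b)$ and, for every non-root $b$,*
$$M(b)\subseteq B(b):=M(p(b))\cup\{b\}.$$
*For the root, let $B(b)=M(b)=\{b\}$. Nodes $b$ and $b'$ are linked if $M(b)\cup M(b')\subseteq B(c)$ for some node $c$.*

*The width of the scheme is $\max_b|M(b)|$. The scheme has span at most $H$ if the path between any two nodes $b,b'$ contains a subsequence $b=b_0,b_1,\dots,b_t=b'$, with $t\le H$, in which consecutive nodes are linked.*

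**Lemma 5.2.** *If $q^k>\ell$, there is a memory scheme of width at most $k+1$ and span at most $4kq$. There is also a scheme of width at most $\ell+1$ and span at most 2.*

*Proof.* For the second scheme, let $M(b)$ contain all ancestors of $b$. Every node is linked to each of its ancestors. So we can join two nodes through their lowest common ancestor.

For the first scheme, write $d_j=q^j\lfloor d/q^j\rfloor$. A node $b$ at depth $d$ remembers its ancestors at depths $d_0=d,d_1,\dots,d_k=0$. If $d_j\ne d$, then $(d-1)_j=d_j$. So this is a memory scheme.

There are two kinds of links.

- A node $b$ is linked to its parent, since $M(b)\cup M(p(b))\subseteq B(b)$.
- A node $b$ at depth $d$ is linked to its ancestor $b'$ at depth $d_J$. Indeed, $(d_J)_j=d_{\max(j,J)}$, so $M(b')\subseteq M(b)$.

We use these links to climb from depth $d$ to a depth $e<d$. Write both numbers with $k$ digits in base $q$. Let $J$ be the most significant position at which they differ. The digit of $d$ there is the larger one, so $d_J>e$. Move to depth $d_J$, and then to depth $d_J-1\ge e$.

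This round uses at most two links. It lowers digit $J$ by one and leaves the more significant digits unchanged. Hence at most $k(q-1)$ rounds bring us to depth $e$. Climbing from two nodes to their lowest common ancestor uses at most $4k(q-1)$ links in total. □

Fix one of these schemes. Let $H$ be the stated bound on its span, so that $\beta=2H$.

**The linear program.** For every pair of nodes $b,b'$, possibly equal, the program has a probability distribution $\mu_{b,b'}$ on the assignments of states to $B(b)\cup B(b')$. There are two kinds of constraints.

1. Every assignment in the support of $\mu_{b,b'}$ satisfies $R_c$ whenever $c$ and $p(c)$ both lie in $B(b)\cup B(b')$.
2. Any two of the distributions have the same marginal on the nodes that they share.

Suppose that an event depends only on the states in some set $B(b)\cup B(b')$. By the second constraint, its probability does not depend on which such set we use. We denote this probability by $\mu[\cdot]$. The objective is to maximize
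$$\frac1\beta\sum_{\{u,v\}}d_{uv}\,\mu[\xi_u\ne\xi_v]\ -\ \sum_b\mathbb E_\mu\,\kappa_b.\tag{4}$$

Every configuration $z$ gives a feasible solution made of point masses. So the optimum is at least $\mathrm{dem}(D(z))/\beta-\kappa(z)$. If the scheme has width $\omega$, the program has size $N^{O(\omega)}$ times a polynomial in the input length. Let μ be an optimal solution.

**Rounding.** Sample the state of the root from its marginal. Then proceed downward. At a node $b$, use fresh randomness to sample $z_b$ from the marginal of μ on $B(b)$, conditioned on the states already chosen in $M(p(b))$.

We write $\Pr$ for probabilities in this process. Let $Z_b$ be the tuple of sampled states on $M(b)$.

**Lemma 5.3.** *The rounding has the following properties.*

1. *For every $b$, the sampled states on $B(b)$ are distributed according to μ. In particular, $z$ is always a configuration.*
2. *If $c$ lies on the path between $b$ and $b'$, then $Z_b$ and $Z_{b'}$ are independent given $Z_c$.*

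*Proof.* We prove the first item by induction on the depth. It holds at the root. Since $M(p(b))\subseteq B(p(b))$, the states on $M(p(b))$ are distributed according to μ. So the conditional distribution used at $b$ is well defined, and it extends these states to the required distribution on $B(b)$. The set $B(b)$ contains both $b$ and $p(b)$, so $R_b$ holds.

For the second item, note that $Z_b$ is a function of $Z_{p(b)}$ and the fresh randomness used at $b$. The claim is trivial if $c\in\{b,b'\}$. Otherwise one endpoint, say $b$, lies in the subtree of a child of $c$, and this subtree does not contain $b'$. Then $Z_b$ is a function of $Z_c$ and the randomness used in that subtree. This randomness is independent of $(Z_c,Z_{b'})$. □

The first item shows that the rounding preserves the expected cost. The next lemma shows that it approximately preserves every demand.

**Lemma 5.4.** *For all $u,v\in V$,*
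$$\Pr[\xi_u\ne\xi_v]\ \ge\ \frac{\mu[\xi_u\ne\xi_v]}{2H}.$$

*Proof.* Let $\eta=\Pr[\xi_u\ne\xi_v]$. If $h(u)=h(v)$, then $\eta=\mu[\xi_u\ne\xi_v]$ by Lemma 5.3. Otherwise, take a sequence $h(u)=b_0,\dots,b_t=h(v)$ as in Definition 5.1.

For each $j$, we define a bit $f_j$ that is a function of $Z_{b_j}$. Let $f_0=\xi_u$ and $f_t=\xi_v$. For $0<j<t$, let $f_j$ be the more likely value of $\xi_u$ given $Z_{b_j}$ in the rounding. Break ties arbitrarily, and define $f_j$ arbitrarily on tuples of probability zero. We claim that
$$\Pr[f_j\ne\xi_u]\le\eta\qquad\text{for all } j.\tag{5}$$

This is clear for $j=0$ and $j=t$. For any other $j$, condition on $Z_{b_j}$. Let $r$ and $r'$ be the conditional probabilities of $\xi_u=1$ and $\xi_v=1$. By Lemma 5.3, the two bits are conditionally independent. So they differ with conditional probability
$$r(1-r')+(1-r)r'\ \ge\ \min(r,1-r).$$
The right side is the conditional probability that $f_j\ne\xi_u$. Taking expectations gives (5).

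By (5), $\Pr[f_j\ne f_{j+1}]\le2\eta$. The nodes $b_j$ and $b_{j+1}$ are linked, so this event depends only on the states in one set $B(c)$. The rounding and μ agree on $B(c)$. Therefore
$$\mu[f_j\ne f_{j+1}]\le2\eta .$$

The three bits $f_0,f_j,f_{j+1}$ are determined by the states on $B(b_0)\cup B(c)$. The linear program has a distribution on this set, so the triangle inequality applies:
$$\mu[f_0\ne f_{j+1}]\ \le\ \mu[f_0\ne f_j]+\mu[f_j\ne f_{j+1}].$$
By induction, $\mu[\xi_u\ne\xi_v]=\mu[f_0\ne f_t]\le2t\eta\le2H\eta$. □

*Proof of Theorem 4.3.* By Lemmas 5.3 and 5.4, the expectation of $\mathrm{dem}(D(z))-\kappa(z)$ under the rounding is at least the optimum of (4).

We derandomize by the method of conditional expectations, fixing the states from the root downward. Each term of the objective depends on at most two of the tuples $Z_b$. These tuples form a Markov chain on the tree, with at most $N^{\omega}$ values per node. So we can compute the conditional expectation of each term by multiplying transition matrices along at most two paths from the root. This takes time $N^{O(\omega)}$ times a polynomial in the input length.

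The two schemes of Lemma 5.2 give $\beta=8kq$ with $\omega\le k+1$, and $\beta=4$ with $\omega\le\ell+1$. □

## 6 Recovering a Planted Bisection

Two results of [12] concern planted cuts with expanding sides. If both sides are combinatorial expanders and the cut is semi-random, most of the partition can be recovered. If one side is a spectral expander, a cheap and roughly balanced cut can be found.

We show that one combinatorially expanding side suffices for exact recovery, even when the cut edges are adversarial. In exchange, we need a polylogarithmic gap rather than a constant one, and we measure it against the maximum degree of the cut.

For a weighted graph $F$ on a vertex set $S$, let
$$\mathrm{exp}(F)=\min_{X\subset S,\ 0<|X|\le|S|/2}\frac{w(X,S\setminus X)}{|X|}$$
be its edge expansion.

**Theorem 6.1.** *Let γ be as in Theorem 3.2, and let $(S,V\setminus S)$ be a bisection of a graph $G$ with $n\ge4$ vertices. Suppose that the cut edges at each vertex have total weight at most $\Delta$, and that $\mathrm{exp}(G[S])>2\gamma\Delta$. Then the algorithm of Theorem 3.2 returns the bisection $(S,V\setminus S)$.*

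*Proof.* Consider a different bisection, and let $S'$ be a side of it that contains at least half of $S$. Let $X=S\setminus S'$ and $Y=S'\setminus S$. Then $0<|X|=|Y|\le|S|/2$.

All edges between $X$ and $S\setminus X$ become cut. Their weight exceeds $2\gamma\Delta|X|$. Every edge that stops being cut has an endpoint in $X\cup Y$, so these edges have weight at most $2\Delta|X|$. Hence (1) holds for every other bisection. The instance is therefore γ-stable, and the planted bisection is its only optimum. □

In the semi-random model of [12], each pair across the cut is an edge with probability $p$, before the adversary's deletions. By the Chernoff bound, $\Delta=O(pn+\log n)$ with high probability. Thus, for every fixed $\varepsilon>0$, the planted bisection is recovered exactly in polynomial time as soon as one side has expansion at least $C_\varepsilon(pn+\log n)\log^{1+\varepsilon}n$.

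## 7 Three Parts

Minimum Trisection asks for a partition into three equal parts that minimizes the weight of the edges between different parts. Stability is defined by (1), with the cut edges as the violated edges.

**Definition 7.1.** (PLANTED DENSE SUBGRAPH) *Let $L$ and $R$ be disjoint sets of $m$ vertices each, with hidden subsets $L^*\subset L$ and $R^*\subset R$ of size $t$. Each pair in $L^*\times R^*$ is an edge with probability $p_1$. Each other pair in $L\times R$ is an edge with probability $p_0$. All choices are independent. Given the graph and the parameters, the goal is to find $L^*$ and $R^*$.*

**Theorem 7.2.** *Let $\gamma\ge1$ be an integer, and suppose that*
$$p_0\le\frac{p_1}{2e^2\gamma},\qquad tp_1\ge40\gamma\ln(m+1).$$
*There is a polynomial-time map from instances of Planted Dense Subgraph to instances of Minimum Trisection on $O(m^2)$ vertices with the following property. With probability at least $1-2/m$, the new instance is γ-stable and its optimum reveals $L^*$ and $R^*$.*

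For example, take $t=m^{2/5}$, $p_1=m^{-1/5}$, $p_0=m^{-2/5}$ and $\gamma=m^{1/6}$, rounded to integers where needed. The conditions hold for large $m$. The planted subgraph has degree about $t^{1/2}$, while the whole graph has degree about $m^{3/5}$. This is below the log-density threshold of Bhaskara, Charikar, Chlamtáč, Feige and Vijayaraghavan [2], and $t\ll\sqrt m$. Recovery in this range is conjectured to require superpolynomial time. Under that conjecture, Minimum Trisection has no polynomial-time algorithm on $\Omega(n^{1/12})$-stable instances. The reduction itself is unconditional.

*Proof.* A *block* is a path whose edges have weight $\gamma m^2+1$. Replace each vertex of $L$ by a block of one vertex, and each vertex of $R$ by a block of $m+1$ vertices. For each edge of the given graph, join the two corresponding blocks by an edge of weight 1.

Let $P=2m(m+2)+1$. Add three isolated terminal blocks, of sizes
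$$P-(m-t),\qquad P-(m-t)(m+1),\qquad P-t-t(m+1).$$
The graph has $3P$ vertices.

Consider a trisection that splits no block. Each terminal has more than $P/2$ vertices, so the terminals lie in different parts. For $0\le i,j\le m$, the number $i+j(m+1)$ determines $i$ and $j$. Therefore:

- the first part contains $m-t$ blocks from $L$ and none from $R$;
- the second part contains $m-t$ blocks from $R$ and none from $L$;
- the third part contains $t$ blocks from each of $L$ and $R$.

So these trisections correspond exactly to the pairs $(L',R')$ of $t$-element subsets placed in the third part. The uncut edges of weight 1 are those in $L'\times R'$.

We verify (1) for the trisection given by $(L^*,R^*)$. It cuts weight at most $m^2$, so (1) holds against every trisection that splits a block.

Fix $(L',R')\ne(L^*,R^*)$, and let $s=\max(|L'\setminus L^*|,\,|R'\setminus R^*|)\ge1$. The sets
$$(L^*\times R^*)\setminus(L'\times R')\qquad\text{and}\qquad(L'\times R')\setminus(L^*\times R^*)$$
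have the same size $Q\ge ts$. The edges in the first set become cut, and the edges in the second become uncut. Their numbers $X$ and $Y$ are binomial, with parameters $(Q,p_1)$ and $(Q,p_0)$. By the Chernoff bounds,
$$\Pr\Big[X\le\frac{Qp_1}{2}\Big]\le e^{-Qp_1/8},\qquad \Pr\Big[Y\ge\frac{Qp_1}{2\gamma}\Big]\le\Big(\frac{2e\gamma p_0}{p_1}\Big)^{Qp_1/(2\gamma)}\le e^{-Qp_1/(2\gamma)}.$$
Each bound is at most $e^{-tsp_1/(8\gamma)}\le(m+1)^{-5s}$. If neither event occurs, then $X>\gamma Y$, which is (1).

A pair $(L',R')$ with a given value of $s$ is determined by the vertices removed and added on each side. These are four sets of size at most $s$, so there are at most $(m+1)^{4s}$ such pairs. By the union bound, the instance fails to be γ-stable with probability at most
$$\sum_{s\ge1}2(m+1)^{-s}=\frac2m .$$
Outside this event, the planted trisection is the only optimum, and its third part identifies $L^*$ and $R^*$. □
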